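\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}

\title{\bf Mustafin Varieties and Products of Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We give a short proof of the structure theorem of Cartwright, H\"abich,
Sturmfels and Werner: a Mustafin variety is normal and Cohen-Macaulay, and its
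special fiber is reduced, Cohen-Macaulay and connected, with at most
$\binom{n+d-2}{d-1}$ components, all rational. The proof rests on one fact,
namely that a product of lattices of linear forms is cut out by Gauss
valuations. It works over every discrete valuation ring. We also
exhibit a Mustafin triangle that is missing from their list of $38$
combinatorial types.
\end{abstract}

\section{Introduction}

This paper derives the basic geometry of Mustafin varieties from linear algebra
over a valuation ring. The coordinate ring of such a variety is a direct sum of
products of lattices. We give a test for membership in these products, and we
read off the structure of the special fiber from that test.

Our set-up is that of \cite{CHSW}. Throughout, $R$ is a discrete valuation ring
with uniformizer $\pi$, fraction field $K$ and residue field $k$. No assumption is
made on $K$ or $k$. A \emph{lattice} in a finite-dimensional $K$-vector space is
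the $R$-span of a basis. We fix a $K$-vector space $V$ of dimension $d$, and we
write $\PP(V) = \Proj \Sym V^*$ and $\PP(L) = \Proj \Sym L^*$ for a lattice
$L \subset V$ with dual lattice $L^* \subset V^*$.

\begin{defn}
The \emph{Mustafin variety} $\M(\Gamma)$ of a configuration
$\Gamma = \{L_1,\ldots,L_n\}$ of lattices in $V$ is the reduced closure of the
diagonal copy of $\PP(V)$ in $\PP(L_1) \times_R \cdots \times_R \PP(L_n)$.
Its special fiber is denoted $\M(\Gamma)_k$.
\end{defn}

Mustafin \cite{Mu} and Faltings \cite{Fa} studied these schemes for convex
configurations. The main general result on arbitrary configurations is the
structure theorem of Cartwright, H\"abich, Sturmfels and Werner
\cite[Theorem 2.3]{CHSW}, which is Theorem~\ref{thm:structure} below. Their proof
has three ingredients. The special fiber is reduced and Cohen-Macaulay by the
work of Cartwright and Sturmfels \cite{CS} on the Hilbert scheme of the diagonal,
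which uses Conca's generic initial ideal \cite{Co}, multidegrees and a shelling.
The components are counted in a Chow ring. Their rationality is deduced from the
convex case, toric degenerations and an analysis of blow-ups. The first
ingredient now belongs to the theory of multiplicity-free varieties and
Cartwright-Sturmfels ideals \cite{Br, CDG, CCC}, which likewise proceeds by
degeneration. Hahn and Li \cite{HL} later showed, for algebraically closed $k$,
that $\M(\Gamma)_k$ is a union of images of rational maps indexed by the convex
hull of~$\Gamma$. They build on \cite{CHSW} and use multidegrees and tropical
intersection theory.

The proof given here uses none of these results. Beyond textbook facts on depth,
degree and valuation rings, it needs only Zariski's connectedness theorem. The
closest precedent is the formula
$I_1 \cdots I_m = \bigcap_{J \neq \emptyset} (\sum_{j \in J} I_j)^{|J|}$ of Conca
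and Herzog \cite[Lemma 3.2]{CH} for ideals of linear forms over a field, from
which Conca deduced a normality theorem \cite[Theorem 2.2]{Co}. Our membership
test is an analogue for lattices, and we borrow their idea of inducting modulo a
general linear form. Our depth argument is of the kind introduced by Hochster and
Eagon \cite{HE}. The routine deductions of flatness, normality and connectedness
are the same as in \cite{CHSW}.

The plan is as follows. Section 2 proves the membership test,
Theorem~\ref{thm:product}. Section 3 deduces the structure theorem in full, and
recovers the description of Hahn and Li over any residue field along the way.
Section 4 concerns the other principal result of \cite{CHSW}, the census of
special fibers for $d=n=3$. We do not reprove that census:
Proposition~\ref{prop:triangle} shows that it is incomplete.

\section{Products of Lattices}

Let $S = \Sym V^*$, a polynomial ring in $d \geq 1$ variables over $K$, and let
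$S_m$ be its part of degree $m$. Fix lattices $M_1,\ldots,M_n$ in $S_1$, not
necessarily distinct. For $a \in \Z_{\geq 0}^n$ we put $|a| = a_1 + \cdots + a_n$ and
\[ M^a \,=\, M_1^{a_1} \cdots M_n^{a_n} \,\subset\, S_{|a|}. \]
Here a product of $R$-modules is the $R$-span of the products of their elements,
and $M^0 = R$. The module $M^a$ is finitely generated and spans $S_{|a|}$, so it is
a lattice.

Every lattice $N \subset S_1$ defines a \emph{Gauss valuation} $w_N$ on $S$ and on
its fraction field. Namely, write $f \in S$ as a polynomial in a basis of $N$, and
let $w_N(f)$ be the least $\pi$-adic order of a coefficient. For $f \in S_m$, the
inequality $w_N(f) \geq r$ thus means $f \in \pi^r N^m$. We write $w_N(E)$ for the
minimum of $w_N$ on a lattice $E$. Since $w_N$ is a valuation,
\begin{equation}\label{eq:additive}
 w_N(M^a) \,=\, a_1 w_N(M_1) + \cdots + a_n w_N(M_n).
\end{equation}
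For $f \in S_{|a|}$, the difference $w_N(f) - w_N(M^a)$ depends only on the
homothety class of $N$.

We shall use the valuations of the lattices in the \emph{convex hull} (cf.~\cite{Fa, JSY})
\[ \cN \,=\, \{ N_c : c \in \Z^n \}, \qquad \text{where} \quad
   N_c \,=\, \pi^{c_1} M_1 + \cdots + \pi^{c_n} M_n. \]
Call an element $\ell \in M_i$ \emph{general} if $w_N(\ell) = w_N(M_i)$ for all
$N \in \cN$.

\begin{lem}\label{lem:general}
The set $\cN$ is finite up to homothety. If $k$ is infinite, then every $M_i$ has a
general element.
\end{lem}

\begin{proof}
Choose $r \geq 0$ with $\pi^r M_i \subset M_j$ for all $i,j$. After rescaling $N_c$ we
have $\min_j c_j = 0$, and then lowering any $c_i > r$ to $r$ does not change
$N_c$. This proves finiteness. For each class in $\cN$, the condition
$w_N(\ell) > w_N(M_i)$ defines a proper subspace of $M_i/\pi M_i$. Finitely many
proper subspaces cannot cover a vector space over an infinite field.
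\end{proof}

To make $k$ infinite we may extend scalars to $R' = R[u]_{(\pi)}$, where $u$ is an
indeterminate. This is a discrete valuation ring with uniformizer $\pi$ and
residue field $k(u)$, and $R' \cap K = R$.

\begin{thm}\label{thm:product}
For $f \in S_{|a|}$ the following are equivalent:
\begin{itemize}
\item[(a)] $f \in M^a$.
\item[(b)] $w_N(f) \geq w_N(M^a)$ for all $N \in \cN$.
\item[(c)] $\pi^{a \cdot c} f \in N_c^{|a|}$ for all $c \in \Z^n$.
\end{itemize}
\end{thm}

\begin{proof}
Conditions (b) and (c) are restatements of each other. Indeed, if $N = N_c$ then
$w_N(M_i) \geq -c_i$, so (b) implies (c). Moreover
$\pi^{c_i} M_i \subset \pi^{-w_N(M_i)} M_i \subset N$, so every $N \in \cN$ can be
written as $N_c$ with $c_i = -w_N(M_i)$. Hence (c) implies (b).

Clearly (a) implies (b). Conversely, let $f$ satisfy (b) and (c). Condition (c)
persists over $R'$, and (a) descends from $R'$ to $R$, as one sees by expanding $f$
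in a basis of $M^a$. So we may assume that $k$ is infinite. We induct on $d + |a|$.
If $a = 0$ or $d=1$, then $M^a$ is homothetic to $N^{|a|}$ for any $N$, and (b)
says that $f \in M^a$.

Otherwise, pick $i$ with $a_i > 0$ and a general $\ell \in M_i$. The images of
$M_1, \ldots, M_n$ in $S/\ell S$ are lattices of linear forms in $d-1$ variables, and
condition (c) passes to this quotient. By induction,
\[ f \,=\, g + \ell h \qquad \text{with } g \in M^a \text{ and } h \in S_{|a|-1}. \]
Let $e_i$ be the $i$th unit vector. For every $N \in \cN$ we have
\begin{equation}\label{eq:divide}
 w_N(h) \,=\, w_N(f-g) - w_N(\ell) \,\geq\, w_N(M^a) - w_N(M_i) \,=\, w_N(M^{a-e_i}).
\end{equation}
By induction again, $h \in M^{a-e_i}$. Therefore $f \in M^a$.
\end{proof}

\begin{cor}\label{cor:divide}
If $\ell \in M_i$ is general and $a_i > 0$, then
$M^a \cap \ell S = \ell M^{a-e_i}$.
\end{cor}

\begin{proof}
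If $f = \ell h$ lies in $M^a$, then (\ref{eq:divide}) holds with $g = 0$, so
$h \in M^{a-e_i}$. The other inclusion is clear.
\end{proof}

\begin{example}[$d=3$, $n=2$]
The valuations of the $M_i$ alone do not suffice in (b). Let
$M_1 = R\{x,y,z\}$ and $M_2 = R\{\pi^{-1}x, y, \pi z\}$. The form $\pi^{-1} y^2$ is
not in $M_1M_2$. It passes the test for $N = M_1$ and for $N = M_2$, and it fails
for $N = M_1 + M_2$. \qed
\end{example}

\section{Structure of Mustafin Varieties}

We can now prove the structure theorem.

\begin{thm}[{\cite[Theorem 2.3]{CHSW}}]\label{thm:structure}
Let $\Gamma$ be a configuration of $n \geq 1$ lattices in $V$.
\begin{itemize}
\item[(i)] The $R$-scheme $\M(\Gamma)$ is flat and projective with generic fiber
$\PP(V)$. It is integral, normal and Cohen-Macaulay.
\item[(ii)] The $k$-scheme $\M(\Gamma)_k$ is reduced, Cohen-Macaulay and connected.
\item[(iii)] There are at most $\binom{n+d-2}{d-1}$ irreducible components in
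$\M(\Gamma)_k$, and each is birational over $k$ to $\PP^{d-1}_k$.
\end{itemize}
\end{thm}

We apply Section 2 to the lattices $M_i = L_i^*$. The multihomogeneous coordinate
ring of $\prod_i \PP(L_i)$ is $\bigotimes_i \Sym M_i$. Its quotient by the ideal of
forms vanishing on the diagonal $\PP(V)$ is
\[ A \,=\, R[M_1t_1, \ldots, M_nt_n] \,=\, \bigoplus_{a} M^a t^a
   \,\subset\, S[t_1,\ldots,t_n]. \]
Thus $A$ defines $\M(\Gamma)$, and $B = A/\pi A$ defines $\M(\Gamma)_k$. We first
establish two facts about~$B$.

For $N \in \cN$, the ring $(\Sym N)/(\pi) = \Sym(N/\pi N)$ is a polynomial ring
over $k$. By (\ref{eq:additive}), there is a ring homomorphism
\[ B \,\longrightarrow\, \Sym(N/\pi N)[t_1,\ldots,t_n], \qquad
   f t^a \,\longmapsto\, \bigl(\pi^{-w_N(M^a)} f \bmod \pi \bigr)\, t^a . \]
Its kernel $\p_N$ is a prime ideal. It is spanned by the classes of those $f t^a$
for which $w_N(f) > w_N(M^a)$, so it depends only on the homothety class of $N$.

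\begin{prop}\label{prop:reduced}
We have $\bigcap_{N \in \cN} \p_N = 0$. Hence $B$ is reduced, and each of its
minimal primes is one of the $\p_N$.
\end{prop}

\begin{proof}
If $w_N(f) > w_N(M^a)$ for all $N \in \cN$, then $f/\pi \in M^a$ by
Theorem~\ref{thm:product}, so $ft^a$ is zero in $B$. The intersection is finite by
Lemma~\ref{lem:general}.
\end{proof}

\begin{prop}\label{prop:CM}
The $k$-algebra $B$, graded by $|a|$, is Cohen-Macaulay of dimension $n+d-1$ and
degree $\binom{n+d-2}{d-1}$.
\end{prop}

\begin{proof}
The algebra $B$ is generated in degree one. Since $M^a$ is a lattice in $S_{|a|}$,
the Hilbert function of $B$ is $m \mapsto \binom{m+n-1}{n-1}\binom{m+d-1}{d-1}$.
This gives the dimension and the degree.

It remains to show that the depth of $B$ at its homogeneous maximal ideal is at
least $n+d-1$. Passing to $R'$ replaces $B$ by $B \otimes_k k(u)$, which has the
same depth, so we may assume that $k$ is infinite. We induct on $n+d$. If $n=1$ or
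$d=1$, then $B$ is a polynomial ring. Otherwise, pick a general $\ell \in M_n$, and
let $\overline{M}_i$ be the image of $M_i$ in $S/\ell S$. Let $B'$, $\overline{B}$
and $\overline{B}{}'$ be the analogues of $B$ for the lists
\[ (M_1,\ldots,M_{n-1}), \qquad (\overline{M}_1,\ldots,\overline{M}_n), \qquad
   (\overline{M}_1,\ldots,\overline{M}_{n-1}). \]
They are quotients of $B$, via the maps on $S[t_1,\ldots,t_n]$ that set $t_n$, or
$\ell$, or both to zero. Consider the sequence of $B$-modules
\begin{equation}\label{eq:sequence}
 0 \longrightarrow B \xrightarrow{\ \ell t_n\ } B \longrightarrow
 B' \oplus \overline{B} \longrightarrow \overline{B}{}' \longrightarrow 0,
\end{equation}
where the map to $\overline{B}{}'$ is the difference of the two quotient maps. Its
multigraded pieces are the reductions modulo $\pi$ of
\begin{align*}
 & 0 \longrightarrow M^{a-e_n} \xrightarrow{\ \ell\ } M^a \longrightarrow
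   \overline{M}{}^a \longrightarrow 0 && \text{if } a_n > 0, \\
 & 0 \longrightarrow M^a \longrightarrow M^a \oplus \overline{M}{}^a
   \longrightarrow \overline{M}{}^a \longrightarrow 0 && \text{if } a_n = 0.
\end{align*}
The first is exact by Corollary~\ref{cor:divide}, and the second is trivially
exact. Both split because their terms are free $R$-modules. So
(\ref{eq:sequence}) is exact. By induction, $B'$ and $\overline{B}$ have depth
$n+d-2$, and $\overline{B}{}'$ has depth $n+d-3$. The depth lemma
\cite[Proposition 1.2.9]{BH} gives
\[ \depth (B/\ell t_n B) \,\geq\,
   \min \bigl\{ \depth (B' \oplus \overline{B}),\ \depth \overline{B}{}' + 1 \bigr\}
   \,=\, n+d-2. \]
Since $\ell t_n$ is a non-zero divisor on $B$, we get $\depth B \geq n+d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $F$ be the function field of $\PP(V)$. For $\ell_i \in M_i \setminus \pi M_i$,
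the open subset of $\M(\Gamma)$ where $\ell_1 t_1, \ldots, \ell_n t_n$ do not vanish
is the spectrum of
\[ C \,=\, R[M_1/\ell_1, \ldots, M_n/\ell_n] \,=\, \bigcup_a M^a/\ell^a
   \,\subset\, F, \]
where $\ell^a = \ell_1^{a_1} \cdots \ell_n^{a_n}$. These charts cover $\M(\Gamma)$.
Inverting the elements $\ell_i t_i$ turns $A$ into the ring of Laurent polynomials
in these elements over $C$. Hence it turns $B$ into a Laurent polynomial ring over
$C/\pi C$. By Propositions \ref{prop:reduced} and~\ref{prop:CM}, the ring $C/\pi C$ is
reduced and Cohen-Macaulay.

(i) The scheme $\M(\Gamma)$ is integral and projective by definition, and it is
flat because $C$ is torsion-free. Its generic fiber is $\PP(V)$ because the diagonal
is closed in $\PP(V)^n$. In particular, $C[1/\pi]$ is regular. As $\pi$ is a
non-zero divisor and $C/\pi C$ is Cohen-Macaulay, $C$ is Cohen-Macaulay. An element
of $F$ that is integral over $C$ lies in $C[1/\pi]$. Write it as $g/\pi^r$ with
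$g \in C$ and $r \geq 0$ minimal. If $r > 0$, its integral equation shows that $g$ is
nilpotent modulo $\pi$. Then $g \in \pi C$, against minimality. So $C$ is normal.

(ii) Only connectedness is left. The ring $H^0(\M(\Gamma), \cO)$ is finite over $R$
and contained in $H^0(\PP(V),\cO) = K$, so it equals $R$. Now use Zariski's theorem
\cite[Corollary III.11.3]{Ha}: a projective morphism $\varphi\colon X \to Y$ of
noetherian schemes with $\varphi_* \cO_X = \cO_Y$ has connected fibers.

(iii) Each component of $\M(\Gamma)_k$ is defined by a minimal prime of $B$. Since
$B$ is graded and Cohen-Macaulay, all its minimal primes have the same dimension,
so each contributes at least $1$ to the degree $\binom{n+d-2}{d-1}$. This proves the
bound.

Let $X$ be a component. By Proposition~\ref{prop:reduced}, it is defined by some
$\p_N$. Choose the $\ell_i$ with $w_N(\ell_i) = w_N(M_i)$. Then
$w_N(f/\ell^a) = w_N(f) - w_N(M^a)$ for $f \in M^a$. So $w_N \geq 0$ on $C$, and the
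generic point of $X$ is the prime $\q = \{g \in C : w_N(g) > 0\}$. Since $\q$ is
minimal over the radical ideal $\pi C$, the maximal ideal of $C_\q$ is generated by
$\pi$. Thus $C_\q$ is a discrete valuation ring, and hence a maximal proper subring of
its fraction field $F$. It is contained in the valuation ring of $w_N$ on $F$, so
the two are equal. In terms of a basis $x_1,\ldots,x_d$ of $N$, this says
\[ C_\q \,=\, R[x_2/x_1, \ldots, x_d/x_1]_{(\pi)}. \]
The function field of $X$ is the residue field of this ring, namely
$k(x_2/x_1,\ldots,x_d/x_1)$.
\end{proof}

The proof also tells us how to compute the special fiber. For $N \in \cN$, multiply
a basis of $M_i$ by $\pi^{-w_N(M_i)}$ and reduce it modulo $\pi N$. This gives $d$
linear forms over $k$, not all zero. Taken together for $i = 1,\ldots,n$, they define
a rational map $\PP^{d-1}_k \dashrightarrow \prod_i \PP(L_i)_k$. The closure $X_N$ of
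its image is the variety of $\p_N$. Proposition~\ref{prop:reduced} therefore yields
the following, which is due to Hahn and Li \cite{HL} when $k$ is algebraically closed.

\begin{cor}\label{cor:union}
The special fiber $\M(\Gamma)_k$ is the reduced union of the $X_N$ for $N \in \cN$.
\end{cor}

\section{Triangles}

A configuration with $d=n=3$ is called a \emph{Mustafin triangle}, and its
\emph{combinatorial type} is the isomorphism class of the $k$-scheme
$\M(\Gamma)_k$. The census in \cite[Theorem 6.1 and Table 1]{CHSW} lists $38$ types.
Of these, $25$ have at most five components. The other $13$ have six components and
are defined by monomial ideals \cite[Proposition 6.8]{CHSW}. The next result shows
that this list is incomplete, over every $R$.

\begin{prop}\label{prop:triangle}
Let $x,y,z$ be a basis of $V^*$, and let $\Gamma$ consist of the duals of
\[ M_1 = R\{\pi^2 x,\, y,\, z\}, \quad M_2 = R\{x,\, \pi^2 y,\, z\}, \quad
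   M_3 = R\{z + \pi x,\, z + \pi y,\, \pi z\}. \]
Then $\M(\Gamma)_k$ has six components, and it is not isomorphic to any subscheme of
$(\PP^2_k)^3$ defined by a monomial ideal.
\end{prop}

\begin{proof}
We use the given bases as coordinates and compute $X_N$ for six lattices $N \in \cN$.
For the third row, note that $\pi^2 x \equiv \pi^2 y \equiv -\pi z$ modulo $\pi M_3$.
\[ \begin{array}{l|lccccc}
 N & \multicolumn{6}{c}{X_N} \\ \hline
 M_1 & X_1 = & \PP^2 & \times & (1:0:0) & \times & (1:0:0) \\
 M_2 & X_2 = & (0:1:0) & \times & \PP^2 & \times & (0:1:0) \\
 M_3 & X_3 = & (0:1:0) & \times & (1:0:0) & \times & \PP^2 \\
 M_1 + M_2 = R\{x,y,z\} & X_{12} = & (0:*:*) & \times & (*:0:*) & \times & (1:1:0) \\
 M_1 + M_3 = R\{\pi x,y,z\} & X_{13} = & (0:*:*) & \times & (1:0:0) & \times & (*:*:0) \\
 M_2 + M_3 = R\{x,\pi y,z\} & X_{23} = & (0:1:0) & \times & (*:0:*) & \times & (*:*:0)
\end{array} \]
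These six surfaces lie in $\M(\Gamma)_k$ by Corollary~\ref{cor:union}. By
Theorem~\ref{thm:structure}\,(iii), they are all of its components. The intersection
$X_{13} \cap X_{23}$ is the line $(0:1:0) \times (1:0:0) \times (*:*:0)$. Each of
$X_1$, $X_2$ and $X_{12}$ meets this line in a single point, and these three points
are distinct.

In a monomial scheme, every non-empty intersection of components is a product of
coordinate subspaces. If such an intersection is a curve, then it is a coordinate
line. A component that meets this line in a single point does so in one of its two
coordinate points. Hence three distinct points as above cannot occur.
\end{proof}

This triangle is a counterexample to Lemma 6.6 and Corollary 6.7 of \cite{CHSW},
according to which six components force a monomial ideal. The proof of that lemma
asserts that a component such as $X_{12}$ meets $X_1$ or $X_2$ in a curve, whereas
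here it is disjoint from both. We have not determined the correct number of types.

\end{document}
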